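# RATES OF CONVERGENCE AND CORRECTORS FOR DIRICHLET PROBLEMS WITH ARBITRARILY VARYING OPERATORS AND DOMAINS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a quantitative form of the convergence and corrector theorems of Dal Maso and Murat for relaxed Dirichlet problems. For arbitrary uniformly elliptic matrices and arbitrary domains or measures, the distance between two resolvents is bounded by a power of two quantities: the distance between the unperforated resolvents, and the distance between the solutions with right hand side $1$. A similar bound holds for a corrector in the energy norm, uniformly for data in $L^2$. For symmetric matrices with a Lipschitz limit we find the optimal dependence on the second quantity: the exponent is $p/(p+1)$ when it is measured in $L^p$. Without regularity the exponent must depend on the ellipticity ratio.

## 1. Introduction

Let $\Omega^\varepsilon$ be open subsets of a bounded open set $\Omega\subset\mathbf R^n$, and let $A^\varepsilon$ be uniformly bounded and coercive matrices. We are interested in the speed at which the solutions of
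$$u^\varepsilon\in H^1_0(\Omega^\varepsilon),\qquad-\operatorname{div}(A^\varepsilon Du^\varepsilon)=f\quad\text{in }\Omega^\varepsilon\tag{1.1}$$
approach their limit.

The limit was identified by Dal Maso and Murat [11]. Along a subsequence, $A^\varepsilon$ $H$-converges to a matrix $A^0$, and $u^\varepsilon$ converges weakly to the solution $u^0$ of a relaxed Dirichlet problem
$$-\operatorname{div}(A^0Du^0)+\mu^0u^0=f .\tag{1.2}$$
Given the $H$-convergence, this happens for every $f$ as soon as it happens for the *torsion functions* $w^\varepsilon$, $w^0$, which correspond to $f=1$ [11, Theorem 5.1]. Moreover $u^\varepsilon$ is approximated in $H^1_0$ by $(\psi+\sum_jz_j^\varepsilon D_j\psi)\,w^\varepsilon$, where the $z_j^\varepsilon$ are the correctors of the matrices and $\psi$ is a smooth function obtained from $u^0$ by density [11, Theorem 7.2]. Neither result gives a rate.

Let $d^\varepsilon$ be the sum of $\|w^\varepsilon-w^0\|_{L^1}$ and of the distance, in the $L^2$ operator norm, between the inverses of the two operators in a fixed ball without holes. The hypotheses of [11] imply $d^\varepsilon\to0$. In Section 4 we prove, with no further hypothesis, that
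$$\|u^\varepsilon-u^0\|_{L^2}+\|u^\varepsilon-w^\varepsilon\Psi^\varepsilon\|_{H^1_0}\le C\,(d^\varepsilon)^\theta\,\|f\|_{L^2}.\tag{1.3}$$
Here $\theta>0$ depends only on the dimension and the ellipticity constants. The function $\Psi^\varepsilon$ is linear in $f$ and is computed without solving any problem in $\Omega^\varepsilon$. We also obtain the pointwise bound
$$|u^\varepsilon-u^0|\le\big(|w^\varepsilon-w^0|+C(d^\varepsilon)^\theta\big)\|f\|_{L^\infty}.$$

In Section 5 the matrices are symmetric and $A^0$ is Lipschitz, while $A^\varepsilon$ is only measurable and $\Omega^\varepsilon$, $\mu^0$ remain arbitrary. If $\eta^\varepsilon\le1$ bounds the correctors and flux correctors of the matrices, we show that for $1\le p\le\infty$
$$\|u^\varepsilon-u^0\|_{L^1}\le C\Big(\|w^\varepsilon-w^0\|_{L^p}^{\frac p{p+1}}+\eta^\varepsilon\sqrt{\log(2/\eta^\varepsilon)}\Big)\|f\|_{L^\infty}.\tag{1.4}$$
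We also give a rate for a corrector of the form used in [11]. The examples of Section 6 show that the powers of $\|w^\varepsilon-w^0\|_{L^p}$ and $\eta^\varepsilon$ in (1.4) are optimal, and that $\theta$ must tend to zero as the ellipticity degenerates. We do not determine the best $\theta$, and we do not know whether the logarithm in (1.4) is needed.

The proofs rest on the regularity of the quotient $\psi=u/w$, suitably regularized. The positive and negative parts of $u-\tau w$ are subsolutions with disjoint supports for every constant $\tau$. This leads to a Hölder estimate and, for Lipschitz matrices, to the bound $w|D\psi|\le C\|f\|_{L^\infty}$. Both are independent of the domain (Section 3).

Several tools come from earlier work. The parametrization of measures by the convex set of torsion functions is due to Dal Maso and Garroni [9], and the computation behind (3.4) appears in the uniqueness proofs of [9] and [11]. Bounding a gradient at a zero by a monotonicity formula is an idea of Alt, Caffarelli and Friedman [2], used in shape optimization in [4]. Flux correctors and duality are standard in periodic homogenization [19].

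The qualitative theory has been extended to monotone systems [8]. Rates are known for periodic, well separated, or random holes (see, e.g., [15], [3], [13]). For general sets, differences of eigenvalues of the Laplacian are controlled by the torsion when the sets are nested ([5], [6]), and the resolvent of a set is compared with that of a ball through the Faber–Krahn deficit in [1]. The closest work is that of Sato [18], who obtains optimal estimates for arbitrary matrices and domains when the limit problem is trivial, i.e., $w^0=0$. We know of no earlier rate for a general limit problem, even for the Laplacian.

*Contents*

1. Introduction
2. Preliminaries on elliptic equations and relaxed Dirichlet problems
3. The regularized quotient
4. Convergence and corrector results with a rate
5. Sharp results for a Lipschitz limit matrix
6. Three examples
7. Proof of Theorem 5.2

## 2. Preliminaries on elliptic equations and relaxed Dirichlet problems

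*Notation*

We fix a bounded open set $\Omega\subset\mathbf R^n$, $n\ge2$, an open ball $\Omega'\supset\supset\Omega$, and constants $0<\alpha\le\beta$. Data and functions of $H^1_0(\Omega)$ are extended by zero. Integrals and norms $\|\cdot\|_p$ refer to $\Omega'$ unless otherwise stated. Positive constants $C,c$ depend only on $n,\alpha,\beta,\Omega'$, and exponents only on $n,\alpha,\beta$. When a matrix is assumed to be Lipschitz, the constants may also depend on its Lipschitz constant and on $\Omega$.

Let $M_\alpha^\beta$ be the set of measurable matrices on $\Omega'$ with $A\ge\alpha I$ and $A^{-1}\ge\beta^{-1}I$. For $A\in M_\alpha^\beta$ we put
$$Lv=-\operatorname{div}(ADv),\qquad a(v,y)=\int ADv\cdot Dy,\qquad G=L^{-1}:H^{-1}(\Omega')\to H_0^1(\Omega').$$
A bar refers to the transposed matrix. A superscript $0$ refers to a second matrix $A^0$ or measure $\mu^0$.

Matrices given only on $\Omega$ are extended by $\alpha I$, as in [11]. This preserves $H$-convergence, because $H$-convergence is local in $\Omega$ and the flux is $\alpha$ times the gradient on $\Omega'\setminus\Omega$.

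*Elliptic estimates*

Besides the Harnack inequalities and the usual estimates for Lipschitz coefficients, we use the following facts (see [12, Chapter 8], [14, Chapter 4], [21, Chapter 2]).

**(E1)** There is $\gamma_0\in(0,1)$ such that $\|Gg\|_{C^{0,\gamma_0}}\le C\|g\|_\infty$. If $v\in H_0^1(\Omega')$ and $Lv=0$ in $B_s(x)\cap\Omega'$, then the oscillation of $v$ on $B_r(x)\cap\Omega'$ is at most $C(r/s)^{\gamma_0}\|v\|_\infty$ for $r\le s\le1$.

**(E2)** If $0<\gamma<\gamma_0$ and $\int_{B_r(x)\cap\Omega'}|F|^2\le r^{n-2+2\gamma}$ for all $x\in\Omega'$ and $r<1$, then $\|G\operatorname{div}F\|_{C^{0,\gamma}}\le C_\gamma$.

**(E3)** If $v\ge0$ and $Lv\le2$ in $B_{4r}\subset\Omega'$, then
$$\sup_{B_r}v\le C\Big(r^{-n}\int_{B_{4r}}v^{1/2}\Big)^2+Cr^2.$$
If $v$ also vanishes on at least half of $B_{2r}$, then $\sup_{B_r}v\le(1-c)\sup_{B_{4r}}v+Cr^2$.

We also need the elementary inequality
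$$\|v\|_\infty\le C\|v\|_{C^{0,\gamma}}^{n/(n+\gamma)}\|v\|_1^{\gamma/(n+\gamma)}.\tag{2.1}$$

*Torsion functions*

The set
$$\mathcal K(A)=\{w\in H^1_0(\Omega'):\ w\ge0,\ Lw\le1\}$$
is convex, bounded and closed in $H_0^1(\Omega')$, and stable under maxima. Hence it is stable under countable suprema. For $w\in\mathcal K(A)$ the nonnegative measure $\nu=1-Lw\in H^{-1}(\Omega')$ satisfies
$$w+G\nu=G1\le C,\qquad\nu(\Omega')\le|\Omega'|.\tag{2.2}$$
To obtain the last bound, test with the $\bar L$-supersolutions $\min\{j\,\bar G1,1\}$ and let $j\to\infty$.

Let $\mathcal M_0^+(\Omega)$ be the class of nonnegative Borel measures on $\Omega$ which vanish on sets of capacity zero and are outer regular with respect to quasi open sets. For $\mu\in\mathcal M_0^+(\Omega)$ we set, using quasi continuous representatives,
$$V_\mu=H^1_0(\Omega)\cap L^2(\Omega,\mu),\qquad\|y\|_\mu^2=\int|Dy|^2+\int y^2d\mu,\qquad a_\mu(v,y)=a(v,y)+\int vy\,d\mu .$$
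The solution $u=Rf\in V_\mu$ of the relaxed Dirichlet problem is defined by $a_\mu(u,y)=\langle f,y\rangle$ for all $y\in V_\mu$. Problems (1.1) are of this form [11, Remark 4.1]. The torsion function is $w=R1$.

We recall the following facts from [9] and [11, Section 4]:

- $w\in\mathcal K(A)$, and $|Rf|\le\|f\|_\infty w$;
- the set $\{w\varphi:\varphi\in C_c^\infty(\Omega)\}$ is dense in $V_\mu$;
- every element of $\mathcal K(A)\cap H_0^1(\Omega)$ is the torsion function of some $\mu\in\mathcal M_0^+(\Omega)$.

By definition, $\int wy\,d\mu=\int y\,d\nu$ for $y\in V_\mu$. For bounded $\phi\in H^1(\Omega)$ and bounded $y\in V_\mu$, testing the equation of $w$ with $\phi y$ gives
$$a_\mu(w\phi,y)=\int\big(w\,AD\phi\cdot Dy-y\,ADw\cdot D\phi+\phi y\big).\tag{2.3}$$

## 3. The regularized quotient

In this section we construct a substitute for $u/w$ which is defined on all of $\Omega'$, and we prove that it is regular.

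*Definition and first properties*

Let $w\in\mathcal K(A)$, $0<\delta\le1$, and $\omega=w+\delta$. Testing $L\omega+\nu=1$ with $\omega\phi^2$ gives, first for bounded $\phi$ and then by density,
$$\int\phi^2|Dw|^2+\int\omega\phi^2d\nu\le C\|D\phi\|_2^2\qquad\forall\phi\in H_0^1(\Omega').\tag{3.1}$$
Thus multiplication by $\omega$ and by $1/\omega$ is bounded on $H^1_0(\Omega')$, with norms at most $C$ and $C\delta^{-2}$.

Put $\mu_\delta=\nu/\omega$, so that $L\omega+\mu_\delta\omega=1$. By (3.1), $H_0^1(\Omega')\subset L^2(\Omega',\mu_\delta)$. Let $u_\delta\in H_0^1(\Omega')$ solve $Lu_\delta+\mu_\delta u_\delta=f$. We call
$$\psi=u_\delta/\omega\in H_0^1(\Omega')$$
the *quotient* associated with $(A,w,\delta,f)$. It satisfies $\|D\psi\|_2\le C\delta^{-2}\|f\|_{H^{-1}}$. As in (2.3),
$$\int\big(\omega AD\psi\cdot Dy-y\,AD\omega\cdot D\psi+\psi y\big)=\langle f,y\rangle\qquad\forall y\in H_0^1(\Omega').\tag{3.2}$$
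When $A$ is symmetric and $f\in L^2$, this is equivalent to
$$\int\big(\omega^2AD\psi\cdot D\phi+\omega\psi\phi\big)=\int\omega f\phi\qquad\forall\phi\in H_0^1(\Omega').\tag{3.3}$$

**Lemma 3.1.** *We have*
$$\int\omega|D\psi|^2+\int\psi^2\le C\|f\|_2^2.\tag{3.4}$$
*If $|f|\le1$, then $|\psi|\le1$, $|u_\delta|\le G1$, and $L(u_\delta-\tau\omega)^\pm\le2$ for every $\tau\in[-1,1]$. Moreover*
$$L\psi=m:=\omega^{-1}\big((A+\bar A)D\omega\cdot D\psi+f-\psi\big),\qquad\|m\|_1\le C\delta^{-3/2},\tag{3.5}$$
*and this equation can be tested with bounded functions of $H^1_0(\Omega')$.*

*Proof.* Let $|f|\le1$. The function $y=u_\delta-\tau\omega$ solves $Ly+\mu_\delta y=f-\tau$. Test with $\varphi\min\{jy^\pm,1\}$, where $0\le\varphi\in C_c^\infty(\Omega')$, and let $j\to\infty$. This gives $Ly^\pm\le(f-\tau)^\pm$. The choices $\tau=\pm1$ and $\tau=0$ give the pointwise bounds.

Taking $\psi$ as test function in (3.2) and using $a(\omega,\psi^2)\le\int\psi^2$, we get
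$$\alpha\int\omega|D\psi|^2+\tfrac12\int\psi^2\le\int f\psi .$$
This proves (3.4) for bounded $f$, and the general case follows by density. Finally (3.5) is (3.2) with test function $\phi/\omega$. ∎

**Lemma 3.2.** *Let $w$ be the torsion function of $(A,\mu)$ and let $u=Rf$. Then*
$$\|u-w\psi\|_\mu\le C\delta^{1/2}\|f\|_2,\qquad|u-u_\delta|\le\delta\|f\|_\infty,\qquad|u-w\psi|\le2\delta\|f\|_\infty.$$
*Moreover $\|w\phi\|_\mu\le C\|D\phi\|_2$ for every $\phi\in H_0^1(\Omega')$.*

*Proof.* The last assertion follows from (3.1), since $\int w^2\phi^2d\mu=\int w\phi^2d\nu$ for bounded $\phi$.

By linearity and density we may assume $|f|\le1$. For bounded $y\in V_\mu$,
$$a_\mu(w\psi,y)=a(w\psi,y)+\int\psi y\,d\nu=\int fy-\delta a(\psi,y).$$
Hence $a_\mu(u-w\psi,y)=\delta a(\psi,y)$, and the first estimate follows from (3.4).

The same identity can be written as $a(u-u_\delta,y)+\int(u-w\psi)y\,d\mu=0$. The function $y=(u-u_\delta-\delta)^+$ is admissible because $y\le(u-w\psi)^+$, and it makes both terms nonnegative. Therefore $y=0$. Changing the sign of $f$ completes the second estimate, which implies the third. ∎

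*A Hölder estimate*

**Proposition 3.3.** *There is $\gamma\in(0,\gamma_0/2]$ such that, if $|f|\le1$, then*
$$\|\psi\|_{C^{0,\gamma}(\overline{\Omega'})}\le C\delta^{-1},\qquad\int_{B_r(x)\cap\Omega'}|D\psi|^2\le C\delta^{-4}r^{n-2+2\gamma}\quad(x\in\Omega',\ r<1).$$

*Proof.* We claim that for every $x\in\Omega'$ and $r<1$ there is $\tau\in[-1,1]$, equal to $0$ if $B_r(x)\not\subset\Omega'$, such that
$$|u_\delta-\tau\omega|\le Cr^\gamma\quad\text{in }B_r(x)\cap\Omega'.\tag{3.6}$$
Put $s=\sqrt r$. If $B_s(x)\not\subset\Omega'$, then $|u_\delta|\le G1\le Cs^{\gamma_0}$ in $B_r(x)\cap\Omega'$ by (E1), and we take $\tau=0$.

Otherwise consider $y=u_\delta-\tau\omega$. We have $y^+=0$ for $\tau=1$ and $y^-=0$ for $\tau=-1$. By continuity we can choose $\tau$ so that
$$\sup_{B_r(x)}y^+=\sup_{B_r(x)}y^-.$$
Let $s_j=4^{-j}s$, and let $J$ be the largest index with $s_J\ge r$. For each $j=1,\dots,J$, one of $y^+,y^-$ vanishes on at least half of $B_{2s_j}(x)$. One of the two signs occurs at least $J/2$ times. For that sign, (E3) bounds the supremum on $B_r(x)$ by
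$$C(1-c)^{J/2}+Cs^2\le Cr^\gamma .$$
The two suprema are equal, so (3.6) holds.

It follows that $|\psi-\tau|\le Cr^\gamma/\delta$ in $B_r(x)\cap\Omega'$, which is the Hölder estimate. Since $\mu_\delta\ge0$, Caccioppoli's inequality applies to $y=u_\delta-\tau\omega$. On $B_{r/2}(x)\cap\Omega'$ it gives $\int|Dy|^2\le Cr^{n-2+2\gamma}$, and likewise $\int|Dw|^2\le Cr^{n-2}$. We conclude by writing $\omega D\psi=Dy-(\psi-\tau)Dw$. ∎

*A gradient estimate*

We use the following theorem of Matevosyan and Petrosyan [16], which extends [2] and [7]. Let $A$ be symmetric, uniformly elliptic and Lipschitz in $B_1$. Let $v_\pm\in H^1(B_1)$ be continuous and nonnegative, with $v_+v_-=0$ and $Lv_\pm\le1$. Then for all small $r$
$$\frac1{r^4}\int_{B_r}\frac{|Dv_+|^2}{|x|^{n-2}}\int_{B_r}\frac{|Dv_-|^2}{|x|^{n-2}}\le C\big(1+\|v_+\|^2_{L^2(B_1)}+\|v_-\|^2_{L^2(B_1)}\big)^2,\tag{3.7}$$
where $C$ depends only on $n$, the ellipticity constants, and the Lipschitz constant.

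We also need a smoothing operation in $\mathcal K(A)$. For $\lambda>0$ let
$$w_\lambda=w+(\lambda+L)^{-1}\nu ,\tag{3.8}$$
with Dirichlet conditions on $\partial\Omega'$. Then $w_\lambda\ge w$ and $1-Lw_\lambda=\lambda(w_\lambda-w)$. So $w_\lambda\in\mathcal K(A)$, its measure has a bounded density, and $\|w_\lambda-w\|_1\le|\Omega'|/\lambda$ by (2.2).

**Proposition 3.4.** *If $A$ is symmetric and Lipschitz and $|f|\le1$, then $\omega|D\psi|\le C$ a.e. in $\Omega'$.*

*Proof.* By (3.3), the quotients associated with $w_\lambda$ converge to $\psi$ in $H_0^1(\Omega')$ as $\lambda\to\infty$. We may therefore assume $\nu\in L^\infty$, so that $\omega$ and $u_\delta$ are of class $C^1$.

Fix $x_0\in\Omega'$ and put $s=\operatorname{dist}(x_0,\partial\Omega')$, $\tau=\psi(x_0)$, and $y=u_\delta-\tau\omega$. Then
$$y(x_0)=0,\qquad Dy(x_0)=\omega(x_0)D\psi(x_0).$$
Since $G1$ is Lipschitz, we have $|u_\delta|+w\le Cs$ in $B_s(x_0)$ and $|\tau|\delta\le|u_\delta(x_0)|\le Cs$. Hence $|y|\le Cs$ in $B_s(x_0)$.

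By Lemma 3.1 we can apply (3.7) to $v_\pm(x)=y^\pm(x_0+sx)/(Cs)$, with $C$ large. As $r\to0$, the left hand side tends to $c|Dy(x_0)|^4$. ∎

## 4. Convergence and corrector results with a rate

From now on we compare two problems, given by $A,A^0\in M_\alpha^\beta$ and $\mu,\mu^0\in\mathcal M_0^+(\Omega)$. Their torsion functions are $w,w^0$, and $u=Rf$, $u^0=R^0f$. We put
$$d=\|G-G^0\|_{\mathcal L(L^2(\Omega'))}+\|w-w^0\|_1 .$$
Let $\psi^0$ be the quotient associated with $(A^0,w^0,\delta,f)$, and define $\Psi_\delta$ by
$$\Psi_\delta\in H_0^1(\Omega'),\qquad\operatorname{div}(AD\Psi_\delta)=\operatorname{div}(A^0D\psi^0).\tag{4.1}$$
Note that $\Psi_\delta$ does not depend on $\mu$.

**Theorem 4.1.** *There exist $\theta=\theta(n,\alpha,\beta)>0$ and $C=C(n,\alpha,\beta,\Omega')$ such that*
$$\|u-u^0\|_2\le Cd^\theta\|f\|_2,\tag{4.2}$$
$$|u-u^0|\le\big(|w-w^0|+Cd^\theta\big)\|f\|_\infty\quad\text{a.e. in }\Omega,\tag{4.3}$$
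$$\|u-w\Psi_\delta\|_\mu\le C\big(\delta^{1/2}+\delta^{-1}d^\theta\big)\|f\|_2\quad\text{for every }\delta\in(0,1].\tag{4.4}$$

**Remark 4.2.** If $A^\varepsilon$ $H$-converges to $A^0$ and $w^\varepsilon\rightharpoonup w^0$ in $H_0^1(\Omega)$, then $d^\varepsilon\to0$ by Rellich's theorem. Thus (4.2) gives the convergence in [11, Theorem 5.1], since $L^2$ is dense in $H^{-1}$.

In (4.4), $\Psi_\delta$ takes the place of the factor $\psi+\sum_jz_jD_j\psi$ of [11]. The choice $\delta=\min\{1,d^{2\theta/3}\}$ yields (1.3), with a new $\theta$.

Conversely, $\|w-w^0\|_1\le|\Omega|\,\|R-R^0\|_{\mathcal L(L^2)}$. For a fixed matrix, the distance between torsion functions and the distance between resolvents are therefore Hölder equivalent on all of $\mathcal M_0^+(\Omega)$.

*Proof of Theorem 4.1.* We may assume $0<d<1$. Indeed, for $d\ge1$ the estimates follow from the a priori bounds of Sections 2 and 3, and the proof works with any upper bound in place of $d$.

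We write $\mathcal O$ for any quantity bounded by $C\delta^{-N}d^\sigma$, where $N,\sigma>0$ depend only on $n,\alpha,\beta$ and may change from line to line. Let $\psi$ be the quotient associated with $(A,w,\delta,f)$. In Steps 2 and 3 we assume $|f|\le1$.

*Step 1: the measures $\nu$ and $\nu^0$ are close.* By (E1) and (2.1),
$$\|(\bar G-\bar G^0)g\|_\infty\le Cd^\sigma\|g\|_\infty.\tag{4.5}$$
We claim that, if $\phi$ vanishes on $\partial\Omega'$, then
$$\Big|\int\phi\,d(\nu-\nu^0)\Big|\le Cd^\sigma\|\phi\|_{C^{0,\gamma}}.\tag{4.6}$$

For bounded $g$, (2.2) gives
$$\int\bar G^0g\,d(\nu-\nu^0)=\int(\bar G^0-\bar G)g\,d\nu+\int g\,\big((G-G^0)1-w+w^0\big),$$
and the right hand side is bounded by $Cd^\sigma\|g\|_\infty$.

Next let $\|D\phi\|_\infty\le1$ and $\lambda\ge1$. Let $\xi\in H_0^1(\Omega')$ solve $\bar L^0\xi+\lambda\xi=\bar L^0\phi$. Testing with $\xi$ and with $(|\xi|-t)^+\operatorname{sign}\xi$ gives
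$$\lambda\|\xi\|_2^2\le C,\qquad\int_{\{|\xi|>t\}}|D\xi|^2\le C|\{|\xi|>t\}|\quad\forall t>0.$$
Stampacchia's iteration [20] then yields
$$\|\xi\|_\infty\le t+C|\{|\xi|>t\}|^{1/n}\le t+C(\lambda t^2)^{-1/n},$$
so $\|\xi\|_\infty\le C\lambda^{-1/(n+2)}$. Since $\phi=\xi+\bar G^0(\lambda\xi)$, the left hand side of (4.6) is at most $C\lambda^{-1/(n+2)}+C\lambda d^\sigma$. Taking $\lambda=d^{-\sigma/2}$ proves (4.6) with the Lipschitz norm in place of the Hölder norm.

Finally, if $\|\phi\|_{C^{0,\gamma}}\le1$, then $\phi$ is uniformly within $Cr^\gamma$ of a $(C/r)$-Lipschitz function vanishing on $\partial\Omega'$. Taking for $r$ a small power of $d$ proves (4.6).

*Step 2: the quotients are uniformly close.* Define
$$\tilde u=G(f-\psi^0\nu),\qquad e=\tilde u-\psi^0\omega=(\tilde u-u^0_\delta)-\psi^0(w-w^0).$$
Since $u_\delta^0=G^0(f-\psi^0\nu^0)$, for bounded $g$ we have
$$\int(\tilde u-u_\delta^0)g=\langle f-\psi^0\nu,(\bar G-\bar G^0)g\rangle-\int\psi^0\,\bar G^0g\,d(\nu-\nu^0).$$
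Thus $\|e\|_1=\mathcal O$ by (4.5), (4.6), and Proposition 3.3.

Although $w$ may be discontinuous, $e$ is Hölder continuous. To see this, fix $x\in\Omega'$ and $r<1$, and put $\tau=\psi^0(x)$ and $B=B_{\sqrt r}(x)$. Then
$$e=G(f-\tau)-\tau\delta-(\psi^0-\tau)\omega-G\big((\psi^0-\tau)1_B\,\nu\big)-G\big((\psi^0-\tau)1_{\Omega'\setminus B}\,\nu\big).$$
By (2.2), $|G(\chi\nu)|\le C\sup|\chi|$ for every bounded Borel function $\chi$. So the fourth term is bounded by $C\delta^{-1}r^{\gamma/2}$. The fifth is bounded by $C$ and is $L$-harmonic in $B\cap\Omega'$, so by (E1) it oscillates by at most $Cr^{\gamma_0/2}$ on $B_r(x)\cap\Omega'$. The other terms oscillate there by at most $C\delta^{-1}r^\gamma$. Hence $\|e\|_{C^{0,\gamma/2}}\le C/\delta$, and (2.1) gives $\|e\|_\infty=\mathcal O$.

The function $v=\tilde u-u_\delta$ solves $Lv+\mu_\delta v=\mu_\delta e$. Testing with $(\pm v-\|e\|_\infty)^+$ gives $|v|\le\|e\|_\infty$. As $\omega(\psi-\psi^0)=e-v$, we obtain
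$$\|\psi-\psi^0\|_\infty=\mathcal O.\tag{4.7}$$
By Lemma 3.2, $|u-u^0|\le4\delta+\mathcal O+|w-w^0|$. Taking for $\delta$ a small power of $d$ proves (4.3).

*Step 3: the corrector.* Let $m=L\psi$ and $m^0=L^0\psi^0$, as in (3.5). Since $\Psi_\delta-\psi^0=(G-G^0)m^0$, duality and (4.5) give $\|\Psi_\delta-\psi^0\|_1=\mathcal O$. By Proposition 3.3 and (E2), $\|\Psi_\delta-\psi^0\|_{C^{0,\gamma}}\le C\delta^{-2}$. Hence $\|\psi-\Psi_\delta\|_\infty=\mathcal O$ by (2.1) and (4.7), and
$$\alpha\|D(\psi-\Psi_\delta)\|_2^2\le\int(m-m^0)(\psi-\Psi_\delta)=\mathcal O.\tag{4.8}$$

*Step 4: data in $L^2$.* Let $\|f\|_2=1$, and split $f=f_1+f_2$ with $f_2=f1_{\{|f|>M\}}$. Then
$$\|f_1\|_\infty\le M,\qquad\|f_2\|_{H^{-1}}\le C\|f_2\|_{2n/(n+1)}\le CM^{-1/n}.$$
Since $\|w-w^0\|_2\le Cd^{1/2}$, (4.3) gives $\|u-u^0\|_2\le CMd^\sigma+CM^{-1/n}$. Likewise, (4.8) gives
$$\|D(\psi-\Psi_\delta)\|_2\le M\mathcal O+C\delta^{-2}M^{-1/n}.$$
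Taking for $M$ a small negative power of $d$, we obtain (4.2) and $\|D(\psi-\Psi_\delta)\|_2=\mathcal O$.

This last norm is also at most $C\delta^{-1/2}$ by (3.4). A weighted geometric mean of the two bounds gives $\|D(\psi-\Psi_\delta)\|_2\le C\delta^{-1}d^\theta$ for some $\theta>0$. Now (4.4) follows from Lemma 3.2. ∎

## 5. Sharp results for a Lipschitz limit matrix

In this section $A$ and $A^0$ are symmetric, and $A^0$ is Lipschitz in $\Omega'$. The measures $\mu$ and $\mu^0$ are arbitrary. We compare torsion functions by means of
$$\rho(w,w^0)=\min_{t\ge0}\Big\{t+\big\|(|w-w^0|-t)^+\big\|_1^{1/2}\Big\}.$$
Since $(|h|-t)^+\le t^{1-p}|h|^p$, we have
$$\rho(w,w^0)\le2\|w-w^0\|_p^{p/(p+1)}\qquad(1\le p\le\infty),\tag{5.1}$$
where the exponent is $1$ for $p=\infty$.

*The case of a fixed matrix*

**Theorem 5.1.** *If $A=A^0$, then $\|u-u^0\|_2\le C\rho(w,w^0)\|f\|_\infty$. More generally, for all $w,w^0\in\mathcal K(A^0)$ and $0<\delta\le1$,*
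$$\|u_\delta-u_\delta^0\|_2\le C\rho(w,w^0)\|f\|_\infty.\tag{5.2}$$

*Proof.* By Lemma 3.2 it is enough to prove (5.2). Let $|f|\le1$, $\|g\|_2\le1$, and $h=w-w^0$. For $0\le s\le1$ the function $w^0+sh$ belongs to $\mathcal K(A^0)$. Let $\psi_s$ and $\zeta_s$ be its quotients for the data $f$ and $g$, and put $\omega_s=w^0+sh+\delta$.

The coefficients of (3.3) are polynomials in $s$, so $\Phi(s)=\int\omega_s\psi_sg$ is differentiable. Differentiating (3.3) and testing with $\zeta_s$, we find
$$\Phi'(s)=\int h\,(\psi_sg+f\zeta_s-\psi_s\zeta_s)-2\int h\,\omega_sA^0D\psi_s\cdot D\zeta_s .$$
By (3.4), applied to $\zeta_s$,
$$|\Phi'(s)|\le C\|h\|_2+C\Big(\int h^2\omega_s|D\psi_s|^2\Big)^{1/2}.$$

Fix $t\ge0$ and put $k=(|h|-t)^+$. Then $\|h\|_2\le C(t+\|k\|_1^{1/2})$ and $k\le|h|\le\omega_s/\min\{s,1-s\}$. By (3.4) and Proposition 3.4,
$$\int h^2\omega_s|D\psi_s|^2\le Ct^2+C\int\frac{k^2}{\omega_s}\le Ct^2+\frac{C\|k\|_1}{\min\{s,1-s\}}.$$
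The square root of the right hand side is integrable in $s$. Hence $|\Phi(1)-\Phi(0)|\le C(t+\|k\|_1^{1/2})$, which gives (5.2). ∎

*The case of varying matrices*

Assume that there are $z_j\in H^1(\Omega)$ and skew-symmetric matrix fields $S_j$, $j=1,\dots,n$, such that
$$A(e_j+Dz_j)-A^0e_j=\operatorname{div}S_j,\qquad|z_j|+|S_j|\le\eta\qquad\text{in }\Omega.\tag{5.3}$$
The divergence is taken row by row. For instance, (5.3) holds with $\eta=C\varepsilon$ when $A$ is $\varepsilon$-periodic and $A^0$ is its homogenized matrix [19, Section 3.1].

The next theorem will be proved in Section 7.

**Theorem 5.2.** *Assume (5.3), and let $0<\delta\le1$ satisfy $\eta+\rho(w,w^0)\le\delta$. Then*
$$\|u-u^0\|_1\le C\Big(\delta+\eta\sqrt{\log(2/\delta)}\Big)\|f\|_\infty.\tag{5.4}$$
*Moreover there is $\hat w\in\mathcal K(A^0)$, independent of $f$ and with $\|\hat w-w^0\|_1\le C\delta^2$, such that the quotient $\psi$ associated with $(A^0,\hat w,\delta,f)$ belongs to $H^2(\Omega)\cap W^{1,\infty}(\Omega)$ and*
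$$\Big\|u-\Big(\psi+\sum_jz_jD_j\psi\Big)w\Big\|_\mu\le C\delta^{1/2}\|f\|_\infty.\tag{5.5}$$

Estimate (1.4) follows from (5.1) and (5.4) with $\delta=\eta+\rho(w,w^0)$. It is trivial when this sum exceeds $1$.

## 6. Three examples

In this section we test the exponents obtained above. For symmetric $A$ and bounded $f$, (2.3) and the density of the products $w\varphi$ give
$$\int fu=\int wf^2-\inf_{\varphi\in C_c^\infty(\Omega)}Q_w(\varphi),\qquad Q_w(\varphi)=\int\big(w^2AD\varphi\cdot D\varphi+w(\varphi-f)^2\big).\tag{6.1}$$
In the first two examples $\Omega$ is the unit ball, $W=(1-|x|^2)/(2n)$, and $t>0$ is small.

*The dependence on the torsion functions*

Let $A=A^0=I$, let $w^0$ be the torsion function of $\Omega\setminus\{x_1=0\}$, and let $w=\max\{w^0,tW\}$. By Section 2, $w$ is a torsion function. By comparison, $w^0\ge|x_1|(1-|x|^2)/(2n+4)$. So $w-w^0$ is bounded by $Ct$ and supported in $\{|x_1|\le Ct\}$. Hence
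$$\rho(w,w^0)\le Ct,\qquad\|w-w^0\|_p\le Ct^{1+1/p}.$$

Take $f=\operatorname{sign}x_1$, so that $u^0=w^0f$. In the cylinder $|x_1|<\frac12$, $|(x_2,\dots,x_n)|<\frac12$ we have $w\ge c(t+|x_1|)$. Consider a segment crossing this cylinder in the direction $e_1$.

- If $\varphi$ oscillates by at least $1$ on the segment, then $\int w^2|D_1\varphi|^2dx_1\ge(\int w^{-2}dx_1)^{-1}\ge ct$.
- Otherwise $|\varphi-f|\ge\frac12$ on one half of the segment, and $\int w(\varphi-f)^2dx_1\ge c$.

Therefore $\inf Q_w\ge ct$, and (6.1) gives $\|u-u^0\|_1\ge ct-Ct^2$.

So the linear dependence on $\rho$ in Theorems 5.1 and 5.2 is optimal, as is the exponent $p/(p+1)$. For $p<\infty$ this remains true among classical Dirichlet problems, since these approximate every relaxed problem for the Laplacian [10].

*The dependence on the correctors*

Let $A=(1+t)I$ and $\mu=(1-t)W^{-1}dx$, and let $A^0,\mu^0$ correspond to $t=0$. Then $w=w^0=W/2$, and (5.3) holds with $z_j=-tx_j/(1+t)$, $S_j=0$, and $\eta=t$. For $f=x_1$ we find
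$$u=\frac{n\,x_1W}{2n+2+2t}.$$
Hence $\|u-u^0\|_1\ge c\eta$ although $\rho(w,w^0)=0$.

*The dependence on the ellipticity*

We use the matrix of Meyers' example [17]. Here the constants may depend on all fixed parameters. Let $0\in\Omega$, $\alpha<\beta$, and $s=(x_1^2+x_2^2)^{1/2}$. Let $A=A^0$ have eigenvalue $\alpha$ in the direction $(-x_2,x_1,0,\dots,0)$ and eigenvalue $\beta$ on its orthogonal complement. Choose $\kappa,\lambda>0$ with
$$(\kappa+\lambda)^2=\kappa^2+\alpha/\beta<1.$$
Then $v=s^{\lambda-1}x_1\in H^1_{\rm loc}$ solves $\operatorname{div}(s^{2\kappa}ADv)=0$.

Take nonnegative $\chi,\chi'\in C_c^\infty(\Omega)$, equal to $1$ near $0$, with $\chi=1$ on the support of $\chi'$. We choose each as the product of a function of $s$, constant near $s=0$, and a function of $x_3,\dots,x_n$. On functions independent of the angle we have $L=-\beta\Delta$. Hence, for a small constant $c$,
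$$w_r=c\,\chi\max\{s,r\}^\kappa$$
is a torsion function for all small $r\ge0$.

Put $\varphi_0=\chi'v$ and $f=\varphi_0-w_0^{-1}\operatorname{div}(w_0^2AD\varphi_0)$, with $f=0$ outside the support of $\chi'$. Then $f$ is bounded and $\varphi_0$ minimizes $Q_{w_0}$. Since $w_r^2-w_0^2\ge cw_0^2$ on $\{s<r/2\}$, every $\varphi$ satisfies
$$\begin{aligned}Q_{w_r}(\varphi)-Q_{w_0}(\varphi_0)&\ge c\int_{\{s<r/2\}}w_0^2\big(|D(\varphi-\varphi_0)|^2+|D\varphi|^2\big)\\&\ge c\int_{\{s<r/2\}}w_0^2|D\varphi_0|^2\ge cr^{2(\kappa+\lambda)}.\end{aligned}$$
For $w=w_r$ and $w^0=w_0$ we have $d\le Cr^2$, so (6.1) gives $\|u-u^0\|_1\ge cd^{\kappa+\lambda}$ for small $r$. Letting $\kappa\to0$ and recalling the first example, we see that any exponent for which (4.2) holds satisfies
$$\theta\le\min\big\{\tfrac12,\sqrt{\alpha/\beta}\big\}.$$

## 7. Proof of Theorem 5.2

Proposition 3.4 controls $D\psi^0$ only by $C/(w^0+\delta)$. This is not enough where $w$ is much larger than $w^0$. We therefore begin by raising $w^0$ on that set, at a small cost in $L^1$. The hypothesis $\rho(w,w^0)\le\delta$ gives
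$$\int(|w-w^0|-\delta)^+\le\delta^2.\tag{7.1}$$

**Lemma 7.1.** *There is $\hat w\in\mathcal K(A^0)$, with $\hat w\ge w^0$ and $\|\hat w-w^0\|_1\le C\delta^2$, such that*
$$w\le C(\hat w+\delta),\qquad|D\hat w|\le C(\hat w+\delta)/\delta\qquad\text{a.e. in }\Omega.$$

*Proof. Step 1: one ball.* Let $B$ be a ball of radius $r$ with $4B\subset\Omega'$, and let $0<t\le C(\sup_Bw^0+r^2)$. We construct $v_{B,t}\in\mathcal K(A^0)$ such that
$$v_{B,t}\ge w^0,\qquad v_{B,t}\ge ct\ \text{ on }B,\qquad\int(v_{B,t}-w^0)\le Ct|B|.\tag{7.2}$$

Let $\xi\in H_0^1(4B)$ solve $L^0\xi=1_{2B}\nu^0$. Its extension by zero is nonnegative and satisfies $L^0\xi\le1_{2B}\nu^0$ in $\Omega'$. So $P=w^0+\xi$ belongs to $\mathcal K(A^0)$, and $L^0P=1$ in $2B$. By comparison $P\ge cr^2$ on $B$. Harnack's inequality then gives
$$M:=\inf_BP\ge c\,(\sup_BP+r^2)\ge ct.$$

Let $\phi_1,\phi_2\in H_0^1(4B)$ solve $L^0\phi_1=1$ and $L^0\phi_2=1_B$. By scaling and the weak Harnack inequality, $\phi_1\le Cr^2\le C\phi_2$ on $2B$. Hence
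$$\int\xi=\int_{2B}\phi_1\,d\nu^0\le C\int_{2B}\phi_2\,d\nu^0=C\int_B\xi\le CM|B|.$$
The function $v_{B,t}=w^0+\min\{1,t/M\}\,\xi$ belongs to $\mathcal K(A^0)$ by convexity and satisfies (7.2).

*Step 2: covering.* We use the upper semicontinuous representatives of the subsolutions $w$ and $w^0$. For $t=2^j\delta$, $j\ge2$, let $E_t=\{w>2t,\ w^0<t/4\}$. To each $x\in E_t$ we attach the ball $B$ with centre $x$ and radius
$$\min\big\{\operatorname{dist}(x,\{w^0\ge t/4\}),\ c_0\sqrt t\big\}.$$
Since $w\le C$, we can fix $c_0$ so small that $20B\subset\Omega'$. Decreasing $c_0$ if necessary, (E3) applied to $(w-t)^+$ gives
$$t|B|\le Ct^{1/2}\int_{B\cap\{w>t\}}w^{1/2}.$$
Moreover $w^0<t/4$ in $B$, and Step 1 applies to $5B$ and $t$.

By Vitali's lemma there are disjoint balls $B_{t,i}$ of this family such that the balls $5B_{t,i}$ cover $E_t$. Let $v\in\mathcal K(A^0)$ be the supremum of $w^0$ and of all the functions $v_{5B_{t,i},t}$. Summing a geometric series, we get
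$$\int(v-w^0)\le C\sum_tt^{1/2}\int_{\{w>t,\ w^0<t/4\}}w^{1/2}\le C\int_{\{w>4\delta,\ w>4w^0\}}w\le C\delta^2.$$
The last inequality follows from (7.1), because $w\le2(w-w^0-\delta)$ on the set of integration.

If $w(x)>8\delta$, choose $t$ with $2t<w(x)\le4t$. Then either $w^0(x)\ge t/4$ or $x\in E_t$. Hence $w\le C(v+\delta)$ a.e.

*Step 3: smoothing.* Let $\hat w=v_\lambda$ be given by (3.8) for the matrix $A^0$, with $\lambda=\delta^{-2}$. Then $\hat w\ge v$ and $\|\hat w-v\|_1\le C\delta^2$. The function $\omega=\hat w+\delta$ solves
$$L^0\omega+V\omega=1,\qquad0\le V=\delta^{-2}(\hat w-v)/\omega\le\delta^{-2}.$$
Harnack's inequality and the interior gradient estimate, on balls of radius $c\delta$ centred in $\Omega$, give $|D\omega|\le C\omega/\delta$. ∎

For the rest of the section, $|f|\le1$, $\omega=\hat w+\delta$, and $\psi$ is the quotient associated with $(A^0,\hat w,\delta,f)$. We put $m=L^0\psi$ and $\ell=\log(2/\delta)$. By Lemma 3.1 and Proposition 3.4,
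$$|\psi|\le1,\qquad\omega|D\psi|\le C,\qquad\int\omega|D\psi|^2\le C,\qquad\omega|m|\le C\Big(1+\frac{|D\omega|}\omega\Big).\tag{7.3}$$
In particular $m\in L^2$, so $\psi\in H^2_{\rm loc}(\Omega')$.

Let $b=|w-\omega|+2\delta$. By (7.1) and Lemma 7.1, $b\le C\omega$ and $\int(b-4\delta)^+\le C\delta^2$. Together with (7.3), this gives
$$\|b\|_1\le C\delta,\qquad\int b^2\omega|D\psi|^2\le C\delta^2.\tag{7.4}$$

**Lemma 7.2.** *The function $H=1+\omega|D^2\psi|+(|Dw|+|D\omega|)/\omega$ satisfies*
$$\int_\Omega H^2\le C/\delta,\qquad\int_\Omega\omega H^2\le C\ell.$$

*Proof.* Testing $Lw\le1$ with $\delta^{-1}-(w+\delta)^{-1}$ and with $\log(1+w/\delta)$ gives
$$\int\frac{|Dw|^2}{(w+\delta)^2}\le\frac C\delta,\qquad\int\frac{|Dw|^2}{w+\delta}\le C\ell .$$
The same holds for $\hat w$. As $w+\delta\le C\omega$, only the term with $D^2\psi$ remains.

An $H^1$ vector field $X$ supported in a fixed compact subset of $\Omega'$ satisfies
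$$\|DX\|_2\le C\big(\|\operatorname{curl}X\|_2+\|\operatorname{div}(A^0X)\|_2+\|X\|_2\big).$$
This follows from the Helmholtz decomposition in $\mathbf R^n$ and the interior $H^2$ estimate for $L^0$.

Take $X=\chi\omega^sD\psi$, where $s\in\{1,\frac32\}$ and $\chi\in C_c^\infty(\Omega')$ equals $1$ on $\Omega$. By (7.3), the quantities $|\operatorname{curl}X|$, $|\operatorname{div}(A^0X)|$, $|X|$, and $|DX-\chi\omega^sD^2\psi|$ are all at most $C\omega^{s-1}(1+|D\omega|/\omega)$. The two values of $s$ give the two estimates. ∎

Let $\Psi=\psi+\sum_jz_jD_j\psi$ in $\Omega$. Then $\Psi\in H^1(\Omega)$, $\omega|\Psi-\psi|\le C\eta$, and $|\Psi|\le C$.

For $y\in V_\mu$ put $N_y=Dy-(y/w)Dw$ on $\{w>0\}$ and $N_y=0$ elsewhere. Then $wN_y=wDy-yDw$, and
$$\|N_y\|_2\le C\|y\|_\mu.\tag{7.5}$$
For $y=w\varphi$ this follows from (2.3), and in general from density and Fatou's lemma.

**Lemma 7.3.** *For every bounded $y\in V_\mu$, the integral $I(y)=\int_\Omega(AD\Psi-A^0D\psi)\cdot wN_y$ satisfies*
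$$|I(y)|\le C\eta\int_\Omega H|N_y|.$$

*Proof.* By (5.3),
$$AD\Psi-A^0D\psi=\sum_j\big(D_j\psi\operatorname{div}S_j+z_jADD_j\psi\big).$$
The terms containing $z_j$ satisfy the required bound.

Since $S_j$ is skew-symmetric and $\operatorname{div}S_j\in L^2(\Omega)$, we have
$$\int_\Omega\phi\operatorname{div}S_j\cdot Dv=-\int_\Omega S_jD\phi\cdot Dv$$
for $\phi,v\in H_0^1(\Omega)$ with $\phi$ bounded. Apply this to the pairs $(wD_j\psi,y)$ and $(yD_j\psi,w)$, and note that $S_jDw\cdot Dy=S_jDw\cdot N_y$. We obtain
$$\int_\Omega D_j\psi\operatorname{div}S_j\cdot wN_y=-\int_\Omega S_j\big(wDD_j\psi+2D_j\psi\,Dw\big)\cdot N_y .$$
The conclusion follows from (7.3) and $w\le C\omega$. ∎

*Proof of (5.5).* Let $y\in V_\mu$ with $|y|\le Cw$. By (2.3),
$$\mathcal E(y):=a_\mu(w\Psi-u,y)=I(y)+\int A^0D\psi\cdot wN_y+\int(\Psi-f)y.\tag{7.6}$$
By Lemmas 7.2 and 7.3, (7.5), and $\eta\le\delta$, we have $|I(y)|\le C\delta^{1/2}\|y\|_\mu$.

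Put
$$\tilde\omega=\max\{w+2\delta,\omega\},\qquad k=\tilde\omega-w-2\delta=(\hat w-w-\delta)^+,\qquad\phi=y/\tilde\omega.$$
Then $|\phi|\le C$, $0\le\tilde\omega-\omega\le b$, and $0\le k\le\tilde\omega-w\le b$. Also $\|k\|_1\le C\delta^2$ by (7.1) and Lemma 7.1. Subtracting from (7.6) the equation (3.3) of $\psi$, tested with $\phi$, we obtain
$$\mathcal E(y)=I(y)+\int A^0D\psi\cdot(wN_y-\omega^2D\phi)+\int\big((\Psi-\psi)y+(\psi-f)(\tilde\omega-\omega)\phi\big).$$
The last integral is bounded by $C\delta$.

For the other integral we use the identity
$$wN_y-\omega^2D\phi=(\tilde\omega^2-\omega^2)D\phi-(\tilde\omega-w+k)Dy+D(ky).$$
On $\{\tilde\omega>\omega\}$ we have $D\tilde\omega=Dw$, hence $\tilde\omega|D\phi|\le2|Dy|+|N_y|$ there. So the first two terms are bounded by $Cb(|Dy|+|N_y|)$. By (7.4) and (7.5), they contribute at most $C\delta^{1/2}\|y\|_\mu$. The third term contributes $\int kym$. This is bounded by $C\delta$, because $|ym|\le C/\delta$ by (7.3) and Lemma 7.1.

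We have proved that $|\mathcal E(y)|\le C\delta^{1/2}\|y\|_\mu+C\delta$. The choice $y=w\Psi-u$ gives (5.5). ∎

*Proof of (5.4).* Let $|g|\le1$. Define $\zeta$ and $Z$ in the same way as $\psi$ and $\Psi$, with $g$ in place of $f$. By symmetry, and by (5.5) for both data,
$$\Big|\int g(w\Psi-u)\Big|=|a_\mu(w\Psi-u,Rg)|\le C\delta+|\mathcal E(wZ)|.$$
We have $N_{wZ}=wDZ$. Subtracting from (7.6) the equation (3.3) of $\psi$, tested with $\zeta$, we get
$$\begin{aligned}\mathcal E(wZ)={}&I(wZ)+\int w^2A^0D\psi\cdot D(Z-\zeta)+\int(w^2-\omega^2)A^0D\psi\cdot D\zeta\\&+\int\big(w(\Psi-f)Z-\omega(\psi-f)\zeta\big).\end{aligned}$$

The fourth term is bounded by $C\eta+C\|b\|_1\le C\delta$. The third is bounded by $C\int b\,\omega|D\psi||D\zeta|\le C\delta$, by (7.4) and (3.4).

In the second term we integrate by parts. Since $|Z-\zeta|\le C\eta|D\zeta|$ and $|\operatorname{div}(w^2A^0D\psi)|\le C\omega H$, it is bounded by
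$$C\eta\int_\Omega\omega H|D\zeta|\le C\eta\sqrt\ell .$$

For the first term, let $\zeta'$ be the quotient associated with $(A,w,\delta,g)$. Lemma 3.2 and (5.5) give $\|w(Z-\zeta')\|_\mu\le C\delta^{1/2}$. Therefore (7.5) and (3.4) yield
$$\int\frac{w^2|DZ|^2}\omega\le\frac2\delta\int w^2|D(Z-\zeta')|^2+C\int w|D\zeta'|^2\le C.$$
Lemmas 7.2 and 7.3 then give $|I(wZ)|\le C\eta\sqrt\ell$.

Altogether, $\|w\Psi-u\|_1\le C(\delta+\eta\sqrt\ell)$. It remains to compare $w\Psi$ with $u^0$. By (7.4), by (5.2) applied to $\hat w$ and $w^0$, and by Lemma 3.2,
$$\|w\Psi-\omega\psi\|_1\le C\delta,\qquad\|\omega\psi-u_\delta^0\|_2\le C\|\hat w-w^0\|_1^{1/2}\le C\delta,\qquad|u_\delta^0-u^0|\le\delta.$$
Adding these estimates proves (5.4). ∎
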